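\documentclass[prd,nofootinbib,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\Gs}{\Gamma_{\rm sol}}
\newcommand{\Ga}{\Gamma_{\rm atm}}
\newcommand{\K}{\mathcal{K}}
\begin{document}
\title{Minimal Active-Sterile Mixing for Non-zero $\theta_{13}$ with a $\mu-\tau$ Symmetric Active Neutrino Mass Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how weakly sterile neutrinos can mix with the active ones if they alone break the $\mu-\tau$ symmetry of the neutrino mass matrix. In the $3+1$ framework we solve the symmetry constraints in closed form, with all CP phases and without any expansion, and obtain the exact minimum of the active-sterile mixing. We also prove lower bounds that hold for any number of sterile neutrinos with any masses. For heavy sterile states they state that $\sum_{\alpha,\,j\geq4} m_j|U_{\alpha j}|^2$ cannot fall below $(m_2-m_1)\sin2\theta_{12}$, a value that is optimal to $0.1\%$. If the active block is tri-bimaximal, as in the minimal $A_4$ model, the bound rises to approximately $|m_3-m_1|\sin2\theta_{13}$, and its precise form is optimal for this texture to $4\%$. For a massless lightest neutrino and normal hierarchy the two bounds are $8.0$ meV and $13.7$ meV. We further construct an $A_4$ solution with vanishing neutrinoless double beta decay $(0\nu\beta\beta)$ amplitude, whose mixing lies below the values previously thought necessary. The consequences for cosmology are estimated.
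\end{abstract}
\maketitle

\section{Introduction}
The pattern of leptonic mixing is now measured with high precision, but its origin remains unknown. Table \ref{tab:data} shows the oscillation parameters from a recent global fit \cite{fit}, for normal hierarchy (NH) and inverted hierarchy (IH). The atmospheric angle is close to maximal and the reactor angle is small. Both facts suggest an underlying $\mu-\tau$ symmetry \cite{review}. Its best known special case is tri-bimaximal (TBM) mixing \cite{TBM}, which follows from the $A_4$ model of \cite{AF}. Since the exact symmetry forces one entry in the electron row of the mixing matrix to vanish, it has to be broken.

\begin{table}[htb]
\begin{tabular}{|c|c|c|}
\hline
Parameters & NH & IH \\ \hline
$\Delta m^2_{21}/10^{-5}\,\text{eV}^2$ & $7.465\;(7.239-7.681)$ & $7.439\;(7.218-7.662)$ \\
$|\Delta m^2_{31}|/10^{-3}\,\text{eV}^2$ & $2.509\;(2.469-2.555)$ & $2.444\;(2.392-2.492)$ \\
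$\sin^2\theta_{12}$ & $0.3047\;(0.2888-0.3217)$ & $0.3036\;(0.2876-0.3208)$ \\
$\sin^2\theta_{13}/10^{-2}$ & $2.218\;(2.049-2.384)$ & $2.228\;(2.063-2.393)$ \\
$\sin^2\theta_{23}$ & $0.4908\;(0.4439-0.5735)$ & $0.5446\;(0.4408-0.5819)$ \\
$\delta/\pi$ & $1.186\;(0.790-1.951)$ & $1.517\;(1.157-1.838)$ \\ \hline
\end{tabular}
\caption{Best fit values and $3\sigma$ ranges from \cite{fit}.}
\label{tab:data}
\end{table}

One possibility is that the $3\times3$ active block of the mass matrix keeps the symmetry, and only the couplings to a sterile neutrino violate it \cite{MNY,BRZ}. The authors of \cite{MMW} found, from scans and leading order formulas, that the active-sterile angles cannot then all be small. Perturbative treatments were given in \cite{RP,BP}, and a CP conserving family with a TBM block was studied in \cite{DRG}. The related $\mu-\tau$ reflection symmetry was recently examined numerically in \cite{RT}. More generally, the authors of \cite{SZ} identified the product of sterile mass and squared mixing as the quantity that controls such effects, and gave benchmark values for it.

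The work closest to ours is by Borah \cite{Borah}, who solved the constraints numerically with CP phases included. For a general $\mu-\tau$ symmetric block, very small active-sterile angles were found to be allowed, so that the mechanism could outlive the short baseline anomalies. For the minimal $A_4$ block, it was concluded that excluding $|U_{e4}|>0.10$ and $|U_{\mu4}|>0.12$ would exclude the model, as would a tenfold improvement in $0\nu\beta\beta$ sensitivity. The recent null results of MicroBooNE \cite{MB} and KATRIN \cite{KATRIN} make it important to know how small the mixing can really be. A scan cannot settle this question, and to our knowledge no bound valid for all phases and sterile masses has been given.

Here we answer it analytically. We obtain every $3+1$ solution in closed form, together with the exact minimum of the mixing. We then give lower bounds for an arbitrary number of sterile neutrinos and show that they can be reached. The smallest mixings turn out to belong to a branch on which the sterile neutrino generates $\theta_{12}$ rather than $\theta_{13}$. All numbers quoted below are evaluations of closed formulas.

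The paper has the following structure. Section \ref{sec1} derives a general inequality in the $3+n$ framework, and section \ref{sec2} solves the $3+1$ case exactly. Section \ref{sec3} applies these results to the general and the TBM block, and discusses $0\nu\beta\beta$ and cosmology. We conclude in section \ref{sec4}. Two longer proofs are placed in the appendices.

\section{$\mu-\tau$ Symmetry in $3+n$ Framework}
\label{sec1}
We work at tree level, with diagonal charged leptons and $n\geq1$ sterile neutrinos. The Majorana mass matrix is $M=U\,\text{diag}(m_1,\dots,m_{3+n})\,U^T$, where $m_i\geq0$ and the unitary matrix $U$ carries all phases. Let $A$ be the active block of $M$. Let $N$ be the upper left $3\times3$ block of $U$, and let $h_j=(U_{ej},U_{\mu j},U_{\tau j})^T$ for $j\geq4$. With $D=\text{diag}(m_1,m_2,m_3)$ we have
\begin{equation}
A=NDN^T+\sum_{j\geq4}m_jh_jh_j^T,\qquad NN^\dagger=1-\sum_{j\geq4}h_jh_j^\dagger .
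\label{basic}
\end{equation}
Writing $\bar m=\max(m_1,m_2,m_3)$, we measure the active-sterile mixing by
\begin{equation}
\epsilon=\sum_{j\geq4}|h_j|^2,\qquad \K=\frac{1}{\sqrt{1-\epsilon}}\sum_{j\geq4}(m_j+\bar m)|h_j|^2 ,
\label{defK}
\end{equation}
and assume $\epsilon<1$. For one weakly mixed state with $m_4\gg\bar m$, this is $\K\simeq m_4(|U_{e4}|^2+|U_{\mu4}|^2+|U_{\tau4}|^2)$. By \eqref{basic}, the singular values of $N$ lie in $[\sqrt{1-\epsilon},1]$ and $|\det N|^2\geq1-\epsilon$.

The symmetry conditions are $M_{e\mu}=M_{e\tau}$ and $M_{\mu\mu}=M_{\tau\tau}$. In terms of $\nu_\pm=(\nu_\mu\pm\nu_\tau)/\sqrt2$ they read $A_{e-}=A_{+-}=0$. Equivalently, $t_-=(0,1,-1)^T/\sqrt2$ is an eigenvector of $A$.

To define the active mixing angles we use a triangular decomposition \cite{tri}. We write $N=TV$, where $V$ is unitary and $T$ is lower triangular with positive diagonal in the basis $(e,+,-)$. The angles $\theta_{ij}$ and the phase $\delta$ are those of $V$. Since $V_{ei}\propto U_{ei}$, the angles $\theta_{12}$ and $\theta_{13}$ coincide exactly with those of the usual $3+1$ parametrisation used in \cite{Borah}. The two conventions for $\theta_{23}$ and $\delta$ differ at order $\epsilon$.

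Suppose now that $A$ has a real unit eigenvector $t$. Define a unit vector $u$ and weights $p_i$ by
\begin{equation}
u^*=\frac{N^{-1}t}{|N^{-1}t|},\qquad p_i=|u_i|^2 .
\label{defu}
\end{equation}
For three real numbers $x_i$, denote the mean and the standard deviation with these weights by $\langle x\rangle$ and $\sigma(x)$, so that
\begin{equation}
\sigma^2(x)=\langle x^2\rangle-\langle x\rangle^2=\sum_{i<j}p_ip_j(x_i-x_j)^2 .
\label{var}
\end{equation}
We shall show that, for all masses and phases,
\begin{equation}
\K\geq2\,\sigma(m).
\label{master}
\end{equation}
This inequality is similar in spirit to the Davis-Kahan $\sin2\theta$ theorem for Hermitian matrices \cite{DK}. It also plays the role that the lower limits on heavy neutrino mixing play in the type I seesaw, where $A=0$ \cite{DG}.

Let the rows of the real $2\times3$ matrix $F$ form an orthonormal basis of the plane orthogonal to $t$. Put $B=FN$ and $w=N^Tt$. Using $FAt=0$ and $Ft=0$ in \eqref{basic} gives
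$$BDw=-\sum_jm_j(t^Th_j)Fh_j,\qquad Bw^*=-\sum_j(t^Th_j)^*Fh_j .$$
Since $2|t^Th_j||Fh_j|\leq|h_j|^2$, it follows that $2|BDw|\leq\sum_jm_j|h_j|^2$ and $2|Bw^*|\leq\epsilon$.

The kernel of $B$ is spanned by $u^*$. Let $\Pi$ be the projector orthogonal to $u^*$ and let $s$ be the smaller singular value of $B$. Then $|Bx|\geq s|\Pi x|$ for every vector $x$. Decompose $w=cu+y$ with $u^\dagger y=0$. As $y^*=\Pi w^*$, we have $|y|\leq\epsilon/2s$, and therefore
$$|c|\,|\Pi Du|\leq|\Pi Dw|+\bar m|y|\leq\frac{1}{2s}\sum_j(m_j+\bar m)|h_j|^2 .$$
The rows of $B$ together with $w^T$ form the matrix $N$ in a rotated basis. The rows of $B$ are orthogonal to $u^T$, and the larger singular value of $B$ is at most one. Hence $s|c|\geq|\det N|\geq\sqrt{1-\epsilon}$, which gives $\K\geq2|\Pi Du|$. Finally,
$$|\Pi Du|^2=\sum_ip_im_i^2-\Big|\sum_im_iu_i^2\Big|^2\geq\sigma^2(m),$$
and \eqref{master} is proved.

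For $t=t_-$, the triangular form of $T$ gives $u_i=V_{-i}$. Thus
\begin{equation}
p_i=\tfrac12|V_{\mu i}-V_{\tau i}|^2,\qquad\sum_iV_{ei}u_i^*=0,\qquad p_3=\tfrac12c_{13}^2(1-\sin2\theta_{23}\cos\varphi),
\label{weights}
\end{equation}
where $c_{ij}=\cos\theta_{ij}$, $s_{ij}=\sin\theta_{ij}$, and $\varphi$ is the relative phase of $V_{\mu3}$ and $V_{\tau3}$. This phase is not observable in oscillations. The symmetry conditions do depend on it, so it must be kept free.

\section{Exact Solution in $3+1$ Framework}
\label{sec2}
We now take $n=1$ and $m_4>\bar m$, and work in the basis $(e,+,-,s)$. After a rephasing of $\nu_s$ that makes $U_{s4}>0$, the mixing matrix can be written as
\begin{equation}
U=R_{-4}R_{+4}R_{e4}\begin{pmatrix}V&0\\0&1\end{pmatrix}.
\label{param}
\end{equation}
Here $R_{a4}$ is a rotation with diagonal entries $c_a=\cos\theta_a$, $(a,4)$ entry $\hat s_a=e^{i\chi_a}\sin\theta_a$, and $(4,a)$ entry $-\hat s_a^*$. The active part of \eqref{param} has the form $TV$ introduced above, and
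\begin{equation}
U_{e4}=\hat s_e,\qquad U_{+4}=c_e\hat s_+,\qquad U_{-4}=c_ec_+\hat s_- .
\label{col4}
\end{equation}
We abbreviate $\chi=\chi_-$, and define a $2\times2$ matrix $C$ and a two component vector $b$ by
\begin{equation}
VDV^T=\begin{pmatrix}C&b\\b^T&\ast\end{pmatrix}.
\end{equation}
Note that $\|C\|\leq\bar m$ and $|b|=|\Pi Du|\geq\sigma(m)$. The latter is positive, because no $V_{ei}$ vanishes and so at least two $p_i$ are non-zero.

\subsection{Solution of the Constraints}
Put $v=(c_+\hat s_e,\hat s_+)^T$ and $|v|=\sin\beta$, so that $\cos\beta=c_ec_+$. Multiplying out the three rotations, one finds that the $\nu_-$ row of their product is $(-\hat s_-v^\dagger,\,c_-,\,\hat s_-\cos\beta)$. The $\nu_e$ and $\nu_+$ rows span the vectors $(f^T,\,0,\,f^Tv/\cos\beta)$ with $f\in\mathbb C^2$. The conditions $A_{e-}=A_{+-}=0$ are therefore equivalent to
$$c_-b-\hat s_-Cv^*+m_4\hat s_-v=0 .$$
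Since $b\neq0$, we need $\theta_-\neq0$. In terms of $z=v\tan\theta_-$ the equation becomes linear over the real numbers,
\begin{equation}
m_4z-Cz^*=-e^{-i\chi}b .
\label{lin}
\end{equation}
Because $m_4>\|C\|$, it has exactly one solution. Eliminating $z^*$ with the conjugate equation gives
\begin{equation}
z=-\left(m_4^2-CC^*\right)^{-1}\left(m_4e^{-i\chi}b+e^{i\chi}Cb^*\right).
\label{sol}
\end{equation}

This describes the whole parameter space. One chooses the four masses, the matrix $V$, the phase $\chi$, and any $\theta_-<\pi/2$ with $\tan\theta_->|z|$. The remaining angles and phases are then
\begin{equation}
\hat s_+=z_+\cot\theta_-,\qquad\hat s_e=\frac{z_e\cot\theta_-}{c_+},
\label{sol2}
\end{equation}
and there are no other solutions. At lowest order one recovers $m_4U_{-4}(U_{e4},U_{+4})\simeq-b^T$, which is the seesaw relation used in \cite{RP,SZ}.

\subsection{Smallest Allowed Mixing}
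We have $\sqrt{1-\epsilon}=c_-\cos\beta$ and $|z|=\sin\beta\tan\theta_-$. Hence
\begin{equation}
\epsilon=\sin^2\beta+\cos^2\beta\sin^2\theta_-\geq2|z|\sqrt{1-\epsilon},
\label{amgm}
\end{equation}
with equality when $\tan\beta=\sin\theta_-$. As $\theta_-$ runs over its range, $\beta$ decreases from $\pi/2$ to $0$. Equality is thus reached once, and every larger $\epsilon<1$ also occurs.

It remains to minimise $|z|$ over $\chi$ and the phases of the columns of $V$, which do not affect the $p_i$. With $k_i=1/(m_4+m_i)$, the result is
\begin{equation}
\min\frac{\epsilon}{\sqrt{1-\epsilon}}=\frac{2\,\sigma(k)}{\langle k\rangle}.
\label{exactmin}
\end{equation}
To prove it, let $q=(-e^{i\chi}z^\dagger,1)^T$ and $W=V^Tq$. The angle $\gamma$ between $W$ and $u$ obeys $\tan\gamma=|z|$. Equation \eqref{lin} says that the first two components of $VDV^Tq-e^{2i\chi}m_4q^*$ vanish. In the mass basis this reads
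\begin{equation}
m_iW_i-e^{2i\chi}m_4W_i^*=\rho\,u_i^*
\label{massbasis}
\end{equation}
for some number $\rho$. Conjugating, we get $W_i\propto u_i/l_i$, where $l_i=m_4-e^{2i\chi}m_iW_i^*/W_i$ satisfies $|l_i-m_4|=m_i$. (If $W_i=0$, any such $l_i$ may be used.)

For a complex number $\zeta$ put $x=|\zeta-m_4|$. Then $|l_i-\zeta|\geq|m_i-x|$ and $|l_i|\leq m_4+m_i$, so that
$$\sin^2\gamma=\min_\zeta\sum_ip_i\Big|1-\frac{\zeta}{l_i}\Big|^2\geq\min_{x\in\mathbb R}\sum_ip_i\big[1-(m_4+x)k_i\big]^2=1-\frac{\langle k\rangle^2}{\langle k^2\rangle}.$$
This is $|z|\geq\sigma(k)/\langle k\rangle$. Conversely, choose the column phases so that $u$ is real, and take $\chi=\pi/2$. Then $W_i=k_iu_i/\langle k\rangle$ solves \eqref{massbasis} and has the required normalisation $u^\dagger W=1$. It gives equality, which completes the proof.

For $m_4\to\infty$, equation \eqref{exactmin} gives $\K\to2\sigma(m)$. The general inequality \eqref{master} is therefore optimal.

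\section{Bounds on Active-Sterile Mixing}
\label{sec3}
The numerical constants in this section hold throughout the region
\begin{equation}
0.27\leq s_{12}^2\leq0.35,\quad0.020\leq s_{13}^2\leq0.025,\quad0.026\leq R\leq0.0325,\quad|\Delta m^2_{31}|\leq2.7\times10^{-3}\,\text{eV}^2,
\label{box}
\end{equation}
where $R=\Delta m^2_{21}/|\Delta m^2_{31}|$. This region contains the $3\sigma$ ranges of table \ref{tab:data}. Define
\begin{equation}
d_i=|m_3-m_i|,\qquad d=\min(d_1,d_2),\qquad\frac{1}{\bar d^{\,2}}=\frac{c_{12}^2}{d_1^2}+\frac{s_{12}^2}{d_2^2},\qquad\tan\theta'=\frac{\bar d}{d}\tan\theta_{13}.
\end{equation}
For NH the ratio $(m_2-m_1)/d$ is largest at $m_1=0$, where it equals $\sqrt R/(1-\sqrt R)$. For IH it is at most $R$. Hence, for any value of the lightest mass,
\begin{equation}
m_2-m_1\leq0.22\,d,\qquad d\leq\bar d\leq1.22\,d,\qquad\theta_{13}\leq9.1^\circ,\qquad\theta'\leq11.1^\circ .
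\label{ratios}
\end{equation}
The bounds will be expressed through the two scales
\begin{equation}
\Gs=(m_2-m_1)\sin2\theta_{12},\qquad\Ga=d\sin2\theta'\simeq\bar d\sin2\theta_{13},
\end{equation}
whose values are listed in table \ref{tab:floor}. Both decrease as the lightest mass grows.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|}
\hline
Hierarchy & $m_{\rm lightest}$ & $m_1+m_2+m_3$ & $\Gs$ & $\Ga$ \\ \hline
NH & 0 & 59 & 7.95 & 13.7 \\
NH & 10 & 74 & 2.96 & 11.8 \\
NH & 30 & 120 & 1.12 & 8.2 \\
IH & 0 & 100 & 0.69 & 14.7 \\
IH & 16 & 121 & 0.65 & 10.7 \\ \hline
\end{tabular}
\caption{The scales $\Gs$ and $\Ga$ for the best fit values in table \ref{tab:data}. All entries are in meV.}
\label{tab:floor}
\end{table}

\subsection{Case I: General $\mu-\tau$ Symmetry}
The orthogonality relation in \eqref{weights} prevents $u$ from being a mass eigenstate. In appendix \ref{appA} we use it to prove the following statement. If $0<|x_2-x_1|\leq0.26\min(|x_3-x_1|,|x_3-x_2|)$, then
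\begin{equation}
2\sigma(x)\geq0.999\,|x_2-x_1|\sin2\theta_{12}.
\label{lemma}
\end{equation}
Taking $x_i=m_i$ and using \eqref{master}, we obtain for any number of sterile neutrinos
\begin{equation}
\K\geq0.999\,\Gs .
\label{floor1}
\end{equation}

For one sterile neutrino with $m_4\geq0.3$ eV and $m_4>\bar m$, the minimum over all the other angles and phases at fixed masses, $\theta_{12}$ and $\theta_{13}$ satisfies
\begin{equation}
\frac{0.999\,\Gs}{m_4+m_2}\leq\min\frac{\epsilon}{\sqrt{1-\epsilon}}\leq\frac{\Gs}{m_4+c_{12}^2m_1+s_{12}^2m_2}.
\label{floor31}
\end{equation}
For IH the left inequality is \eqref{floor1}, since $\bar m=m_2$. For NH we have $m_3-m_1\leq0.052$ eV, so that
$$\frac{k_1-k_2}{k_2-k_3}\leq0.22\,\frac{m_4+m_3}{m_4+m_1}<0.26 .$$
We may therefore apply \eqref{lemma} to the $k_i$ in \eqref{exactmin}, and use $\langle k\rangle\leq k_1$. The right inequality is \eqref{exactmin} evaluated at $\theta_{23}=\pi/4$ and $\varphi=0$, where $p=(s_{12}^2,c_{12}^2,0)$ for every $\delta$.

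The two sides of \eqref{floor31} agree to about $1\%$ at $m_4=1$ eV, and to $0.1\%$ as $m_4\to\infty$. For example, NH with $m_1=0$ and $m_4=1$ eV requires $\epsilon\geq7.8\times10^{-3}$.

This minimum has $p_3=0$, so the $\mu-\tau$ odd state lies in the $\nu_1-\nu_2$ plane. The symmetric block then supplies $\theta_{13}$, and it is $\theta_{12}$ that comes from the sterile neutrino. We call $p_3<\sin^2\theta'$ the solar branch. In the three neutrino context, the corresponding category of textures was identified in \cite{FY}. The parametrisation of \cite{Borah} contains no charged lepton phases. For $\theta_{23}$ in the first quadrant it fixes $\varphi=0$ up to corrections of order $\epsilon$, and so selects this branch at small mixing.

If the sterile sector is to generate $\theta_{13}$, the odd state must instead be mostly $\nu_3$. Put $Q=p_1d_1^2+p_2d_2^2$, so that $\sigma^2(m)\geq p_3Q$ by \eqref{var}. Clearly $Q\geq(1-p_3)d^2$. Orthogonality and the Cauchy-Schwarz inequality also give
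$$s_{13}^2p_3\leq c_{13}^2\left(c_{12}\sqrt{p_1}+s_{12}\sqrt{p_2}\right)^2\leq c_{13}^2\,Q/\bar d^{\,2}.$$
Combining the two estimates,
\begin{equation}
\sigma^2(m)\geq d^2\,p_3\max\left(1-p_3,\;p_3\tan^2\theta'\right).
\label{twobranch}
\end{equation}
We use the first entry for $\sin^2\theta'\leq p_3\leq\cos^2\theta'$ and the second for larger $p_3$. In both ranges the right side is at least $d^2\sin^2\theta'\cos^2\theta'$. Hence
\begin{equation}
\K\geq\Ga\qquad\text{whenever}\qquad p_3\geq\sin^2\theta' .
\label{floor2}
\end{equation}
Since $\sin^2\theta'<0.04$, every solution with $\K<\Ga$ lies on the solar branch.

That branch is also restricted by the atmospheric angle. From $V_{\mu3},V_{\tau3}=(V_{+3}\pm u_3)/\sqrt2$ we get $c_{13}^2|\cos2\theta_{23}|\leq2|V_{+3}||u_3|$. Moreover $|V_{+3}|^2=c_{13}^2-p_3\leq c_{13}^2(1-p_3)$. Equation \eqref{twobranch} then gives, on either branch,
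\begin{equation}
\K\geq d\,c_{13}|\cos2\theta_{23}| .
\label{floor3}
\end{equation}
For IH with $m_3=0$ and $s_{23}^2=0.55$ this is $4.9$ meV, seven times $\Gs$.

\subsection{Case II: TBM Block and the Minimal $A_4$ Model}
A TBM block has, besides $t_-$, the real eigenvectors $t_1=(2,-1,-1)^T/\sqrt6$ and $t_2=(1,1,1)^T/\sqrt3$. The $A_4$ block used in \cite{AF,Borah} is the special case
\begin{equation}
A=\begin{pmatrix}a_0+2b_0/3&-b_0/3&-b_0/3\\-b_0/3&2b_0/3&a_0-b_0/3\\-b_0/3&a_0-b_0/3&2b_0/3\end{pmatrix},
\label{A4}
\end{equation}
with eigenvalues $a_0+b_0$, $a_0$ and $b_0-a_0$ along $t_1$, $t_2$ and $t_-$. We now show that for any TBM block, on either branch and for any number of sterile neutrinos,
\begin{equation}
\K\geq\Ga .
\label{floorTBM}
\end{equation}

If $\epsilon>1/2$, then $\K>0.7\,\bar m>\Ga$. Suppose therefore that $\epsilon\leq1/2$. Each of the three eigenvectors defines its own weights through \eqref{defu}. The third row of $N^{-1}$ has norm at least one, and $|N^{-1}t|^2\leq1/(1-\epsilon)$. The three values of $p_3$ thus add up to at least $1-\epsilon$, and one of them is at least $1/6>\sin^2\theta'$. If it belongs to $t_-$, equation \eqref{floor2} applies.

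Otherwise it belongs to an eigenvector whose electron component obeys $t_e^2\geq1/4$. Then \eqref{defu} gives
$$\Big|\sum_iV_{ei}u_i^*\Big|\geq|t_e|\sqrt{1-\epsilon}\geq\frac{1}{\sqrt8}.$$
If $p_3$ exceeded $\cos^2\theta'$, the left side would be at most $s_{13}\sqrt{p_3}+c_{13}\sqrt{1-p_3}<\sin(\theta_{13}+\theta')$. By \eqref{ratios} this is less than $1/\sqrt8$, a contradiction. So $\sin^2\theta'\leq p_3\leq\cos^2\theta'$, and $\sigma^2(m)\geq p_3(1-p_3)d^2\geq\Ga^2/4$. The bound follows from \eqref{master}.

Only $t_e^2\geq1/4$ was used for $t_1$ and $t_2$. The same bound therefore holds for bimaximal, golden ratio and hexagonal blocks.

In appendix \ref{appB} we prove that, for either hierarchy and any lightest mass, there are exact $3+1$ solutions with a TBM block, $p_3=c_{13}^2$ and
\begin{equation}
\K<1.04\,\Ga
\label{sharp}
\end{equation}
for all sufficiently large $m_4$. Thus both \eqref{floor2} and \eqref{floorTBM} are optimal to $4\%$. The $A_4$ block obeys one further relation among its eigenvalues. It is subject to \eqref{floorTBM}, but we have not determined its exact minimum.

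\subsection{Implications for $0\nu\beta\beta$}
For an eV scale sterile neutrino, the $0\nu\beta\beta$ amplitude is proportional to $M_{ee}$. In the $A_4$ model it vanishes if $b_0=-3a_0/2$. We now show that this choice is compatible with table \ref{tab:data}.

Take $a_0$ and $M_{ss}$ real, and choose the active-sterile entries of $M$ to be $\Delta_1t_1+\Delta_2t_2+i\Delta_3t_-$ with real $\Delta_k$. After a factor of $i$ is absorbed into $\nu_-$, the matrix $M$ is real and symmetric. Its active block is diagonal, with entries $(a_1,a_2,a_3)=(-\tfrac12,1,\tfrac52)\,a_0$. Such a matrix can be reconstructed from any eigenvalues $\lambda_i=\pm m_i$ that interlace the $a_k$ \cite{BG}. The residues of its characteristic equation and of its resolvent give
\begin{equation}
\Delta_k^2=-\frac{\prod_i(a_k-\lambda_i)}{\prod_{l\neq k}(a_k-a_l)},\qquad|U_{si}|^2=\frac{\prod_k(\lambda_i-a_k)}{\prod_{j\neq i}(\lambda_i-\lambda_j)},
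\end{equation}
and the trace fixes $M_{ss}$. The eigenvector equation then yields
\begin{equation}
|U_{ei}|^2=\frac{|U_{si}|^2}{3}\left(\frac{\sqrt2\,\Delta_1}{\lambda_i-a_1}+\frac{\Delta_2}{\lambda_i-a_2}\right)^2 .
\end{equation}

We choose $a_0=8.7$ meV and $(\lambda_1,\dots,\lambda_4)=(-1.7,\;8.8,\;50.1,\;-1000)$ meV, with $\Delta_1\Delta_2<0$. Then $\Delta_k=(74.48,\,-15.97,\,160.71)$ meV and, after rounding,
\begin{equation}
M=\begin{pmatrix}0&4.35&4.35&51.59\\4.35&-8.70&13.05&-39.62+113.64i\\4.35&13.05&-8.70&-39.62-113.64i\\51.59&-39.62+113.64i&-39.62-113.64i&-968.9\end{pmatrix}\text{meV}.
\label{example}
\end{equation}
The formulas above give $|U_{ei}|^2=(0.6761,\,0.2985,\,0.02274,\,0.00262)$ and $|U_{s4}|^2=0.9703$. The spectrum is of NH type, with
$$\Delta m^2_{21}=7.455\times10^{-5}\,\text{eV}^2,\quad\Delta m^2_{31}=2.507\times10^{-3}\,\text{eV}^2,\quad s_{12}^2=0.306,\quad s_{13}^2=0.0228 .$$
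The matrix \eqref{example} has $\mu-\tau$ reflection symmetry \cite{refl}. Hence $|U_{\mu i}|=|U_{\tau i}|$, $\theta_{23}=\pi/4$ and $\delta=\pm\pi/2$, the two signs corresponding to $M$ and $M^*$. With $\delta=3\pi/2$, all six parameters lie within the ranges of table \ref{tab:data}. At the same time
\begin{equation}
m_4=1\;\text{eV},\qquad|U_{e4}|=0.051,\qquad|U_{\mu4}|=|U_{\tau4}|=0.116,\qquad M_{ee}=0 .
\end{equation}

This point is below both mixing thresholds given in \cite{Borah}, and it gives no $0\nu\beta\beta$ signal. Neither of the two tests proposed there is therefore sufficient to exclude the $A_4$ block. We offer it as a counterexample to those criteria and not as a fit to present short baseline data. It has $\K\simeq32$ meV, a little more than twice $\Ga$.

\subsection{Implications for Cosmology}
Raising $m_4$ lowers the required mixing as $1/m_4$, but it does not lower the product $m_4\epsilon$. As noted in \cite{SZ}, the same product governs sterile neutrino production in the early Universe. The following estimate relies on a two flavour approximation and does not have the status of the bounds above.

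For non-resonant production, the authors of \cite{DV} found $\Delta m^2\sin^42\theta=\kappa\ln^2(1-\Delta N)$. Here $\Delta N$ is the sterile abundance in units of one active species, and $\kappa=3.16\times10^{-5}\,\text{eV}^2$ for $\nu_e$ and $1.74\times10^{-5}\,\text{eV}^2$ for $\nu_{\mu,\tau}$. Adopting the larger $\kappa$, which gives the smaller abundance, we have
\begin{equation}
\Delta N\simeq1-\exp\left(-\frac{m_4\epsilon}{1.4\;\text{meV}}\right).
\end{equation}
Take $m_4\geq1$ eV and $m_1+m_2+m_3\leq0.12$ eV. Our bounds then give $m_4\epsilon\geq0.93\,\Gs$ in general, and $m_4\epsilon\geq0.93\,\Ga$ off the solar branch or for a TBM block. From table \ref{tab:floor}, the general case has $\Delta N\gtrsim0.5$ for NH and $\Delta N\gtrsim0.35$ for IH. In the other cases $\Delta N\gtrsim0.99$.

These values conflict with the Planck limits $N_{\rm eff}<3.29$ and $m^{\rm eff}_{\rm sterile}<0.65$ eV at $95\%$ C.L. \cite{Planck}, where $m^{\rm eff}_{\rm sterile}\simeq m_4\Delta N$. Above a few tens of eV, the relic sterile neutrinos would exceed the dark matter density. From the eV to the keV scale, the mechanism therefore appears to need a non-standard thermal history or new interactions, whatever the fate of the anomalies.

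\section{Results and Conclusion}
\label{sec4}
We have solved the problem of a $\mu-\tau$ symmetric active block in the $3+1$ framework exactly. Equations \eqref{sol} and \eqref{sol2} give all solutions, and equation \eqref{exactmin} gives the smallest mixing compatible with given masses and active mixing parameters. For any number of sterile neutrinos, the symmetry requires $\K\geq0.999\,\Gs$. The stronger bound $\K\geq\Ga$ holds if the sterile sector generates $\theta_{13}$, and it holds without that assumption for a TBM block. The two bounds are optimal to $0.1\%$ and $4\%$ respectively.

These results modify the conclusions of \cite{Borah} in two ways. In the general case, the mixing has a definite floor, and the lowest values occur only when the sterile neutrino generates the solar angle. In the $A_4$ case, the solution \eqref{example} evades the earlier exclusion criteria, and \eqref{floorTBM} provides a valid one. For $m_4=1$ eV and $m_1+m_2+m_3\leq0.12$ eV, the best fit parameters require $\epsilon\geq7.7\times10^{-3}$. At least one $|U_{\alpha4}|$ must then exceed $0.05$.

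The bounds assume an exactly symmetric block and diagonal charged leptons, and they weaken for a quasi-degenerate spectrum. They constrain the sum over all three flavours, so a laboratory test must also limit $|U_{\tau4}|$. Together with an upper limit on the lightest neutrino mass, such a test could exclude the mechanism at a given sterile mass for all values of the CP phases.

\appendix
\section{Lower bound on $\sigma(x)$}
\label{appA}
Here we prove \eqref{lemma}. Put $g_i=|V_{ei}|^2$ and $\sigma=\sigma(x)>0$. We may assume $2\sigma<|x_2-x_1|$, since otherwise there is nothing to prove.

The numbers $y_i=(x_i-\langle x\rangle)^2-\sigma^2$ obey $\sum_ip_iy_i=0$. The interval $[\langle x\rangle-\sigma,\langle x\rangle+\sigma]$ contains at most one $x_i$, and at least two $p_i$ are non-zero. So there is exactly one index $k$ with $y_k<0$, it has $p_k>0$, and the other two $y_i$ are positive. Orthogonality and the Cauchy-Schwarz inequality give
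$$g_kp_k\leq\Big(\sum_{i\neq k}\sqrt{g_ip_i}\Big)^2\leq\Big(\sum_{i\neq k}p_iy_i\Big)\sum_{i\neq k}\frac{g_i}{y_i}=p_k|y_k|\sum_{i\neq k}\frac{g_i}{y_i}.$$

For $i\neq k$, let $L=|x_i-x_k|$ and define $\omega_{ik}\in(0,\pi/4)$ by $\sin2\omega_{ik}=2\sigma/L$. With $\xi=|x_k-\langle x\rangle|$, we have $|y_k|=\sigma^2-\xi^2$ and $y_i\geq(L-\xi)^2-\sigma^2$. The identity
$$\xi^2\cos^2\omega_{ik}+(L-\xi)^2\sin^2\omega_{ik}=\sigma^2+(\xi-L\sin^2\omega_{ik})^2$$
then shows that $|y_k|\leq y_i\tan^2\omega_{ik}$. Therefore
\begin{equation}
g_k\leq\sum_{i\neq k}g_i\tan^2\omega_{ik}.
\end{equation}

For a pair containing the index $3$, we have $\sin2\omega_{ik}<0.26$ and so $\tan^2\omega_{ik}<0.0175$. The case $k=3$ would need $\tan^2\theta_{13}<0.0175$, and the case $k=1$ would need $g_1<1/2$. Both contradict \eqref{box}. Hence $k=2$, and
$$\tan^2\omega_{12}\geq\tan^2\theta_{12}\left(1-0.0175\,\frac{\tan^2\theta_{13}}{s_{12}^2}\right)\geq0.9983\tan^2\theta_{12}.$$
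The function $f(\tau)=2\tau/(1+\tau^2)$ increases on $[0,1]$ and satisfies $f(\eta\tau)\geq\eta f(\tau)$ for $0\leq\eta\leq1$. Thus $\sin2\omega_{12}\geq0.999\sin2\theta_{12}$, which is \eqref{lemma}.

\section{TBM solutions close to the bound}
\label{appB}
Here we prove \eqref{sharp}. In the basis $(e,+,-)$ take
\begin{equation}
V=\begin{pmatrix}c_{12}c_{13}&s_{12}c_{13}&s_{13}\\-e^{i\psi}s_{12}&e^{i\psi}c_{12}&0\\-c_{12}s_{13}&-s_{12}s_{13}&c_{13}\end{pmatrix},
\end{equation}
which has $\theta_{23}=\pi/4$ and $p_3=c_{13}^2$. Let $\mu=c_{12}^2m_1+s_{12}^2m_2$ and $G=|m_3-\mu|=c_{12}^2d_1+s_{12}^2d_2$. Then
\begin{gather*}
b_e=s_{13}c_{13}(m_3-\mu),\qquad b_+=-e^{i\psi}s_{13}s_{12}c_{12}(m_2-m_1),\qquad C_{ee}=\mu+s_{13}^2(m_3-\mu),\\
C_{e+}=e^{i\psi}c_{13}s_{12}c_{12}(m_2-m_1),\qquad C_{++}=e^{2i\psi}(m_1+m_2-\mu).
\end{gather*}
From \eqref{box} and \eqref{ratios}, $r\equiv|b_+/b_e|\leq0.112$ and $0.14\,G\leq|b|\leq0.1572\,G$.

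For each $\psi$ and $\chi$, take the exact solution that saturates \eqref{amgm}. It depends continuously on both phases. As $m_4\to\infty$, equation \eqref{sol} gives $m_4z\to-e^{-i\chi}b$, while $|v|^2/|z|\to1$. So, uniformly in the phases, $\K\to2|b|$ and the $(e,+)$ block of $A$ tends to
\begin{equation}
C+e^{-2i\chi}\,bb^T/|b| .
\label{limit}
\end{equation}

We first compare $2|b|$ with $\Ga$. Their ratio is
$$\frac{2|b|}{\Ga}=\frac{G}{\bar d}\,\sqrt{1+r^2}\;\frac{c_{13}^2}{\cos^2\theta'}\leq1.020\times1.0063\times1.0123<1.04 .$$
For the first factor we used $G^2\leq c_{12}^2d_1^2+s_{12}^2d_2^2$ and the Kantorovich inequality, which together give $G/\bar d\leq(1.22+1/1.22)/2$. The last factor follows from $\tan\theta'\leq1.22\tan\theta_{13}$.

It remains to choose the phases so that the block is TBM. A $\mu-\tau$ symmetric block has this form if and only if
$$\ell(A)\equiv3\,t_1^TAt_2=\sqrt2\,(A_{ee}-A_{++})+A_{e+}=0 .$$
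For every $\psi$, the quantity $|\ell(bb^T)|/|b|^2$ lies between $[\sqrt2(1-r^2)-r]/(1+r^2)$ and $\sqrt2+r$. Hence
$$0.17\,G<|\ell(bb^T)|/|b|<0.25\,G .$$
At $\psi=0$, using $|c_{13}s_{12}c_{12}-\sqrt2\cos2\theta_{12}|\leq0.213$, we find
$$|\ell(C)|\leq\sqrt2\,s_{13}^2G+0.213\,(m_2-m_1)<0.09\,G .$$
At $\psi=\pi/2$ we find instead
$$|\ell(C)|\geq\sqrt2\left[m_1+m_2+s_{13}^2(m_3-\mu)\right]>0.25\,G .$$
For NH the last step uses $m_1+m_2\geq\sqrt R\,(m_3-m_1)\geq0.161\,G$ and $s_{13}^2\geq0.02$. For IH it uses $G\leq m_2$.

By \eqref{limit}, for sufficiently large $m_4$ the closed curve $\chi\mapsto\ell(A)$, with $0\leq\chi\leq2\pi$, winds twice around the origin at $\psi=0$. At $\psi=\pi/2$ it does not wind around the origin. The curve must therefore pass through the origin at some intermediate $\psi$. That point is an exact solution with a TBM block and $\K<1.04\,\Ga$.

\end{document}
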